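\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb R}
\def\SS{\mathbb S}
\def\eps{\epsilon}
\def\fu{\mathfrak u}
\def\cW{\mathcal W^1}
\def\cP{\mathcal P}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cT{\mathcal T}
\def\cC{\mathcal C}
\def\ts{\widetilde\sigma}
\def\tl{\widetilde\lambda}

\title[Optimal pencil-beam approximation]{Optimal pencil-beam approximation of stationary Fokker-Planck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the accuracy of the Fermi pencil-beam approximation to the stationary Fokker-Planck equation in a half-space. For H\"older coefficients we obtain the optimal error in the 1-Wasserstein distance at every resolution, up to and including the $L^1$ norm, and for every angle of incidence. For bounded measurable coefficients we give a necessary and sufficient condition for convergence in $L^1$, which holds along almost every ray. For smooth coefficients we construct an expansion to all orders in $L^1$ and find the exact order of the error in each medium.
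\end{abstract}

\maketitle

\section{Introduction}

This paper concerns narrow beam solutions of the stationary \emph{Fokker-Planck equation}
\begin{equation}\label{FP}
Pu:=-\eps^2\sigma(x)\Delta_\theta u+\theta\cdot\nabla_xu+\lambda(x)u=0,\qquad (x,\theta)\in Q:=\RR^n_+\times\SS^{n-1}.
\end{equation}
Here $n\ge2$, $\RR^n_+=\{x=(x',x^n):x^n>0\}$ and $0<\eps\le1$. The diffusion and absorption coefficients are Borel functions satisfying, for a fixed $K\ge1$,
\begin{equation}\label{bounds}
K^{-1}\le\sigma\le K,\qquad K^{-1}\le\lambda\le K.
\end{equation}
The incoming and outgoing boundaries are $\Gamma_-=\{x^n=0,\ \theta^n>0\}$ and $\Gamma_+=\{x^n=0,\ \theta^n<0\}$. For $(y,\eta)\in\Gamma_-$, we denote by $u=u_{y,\eta}$ the solution with unit incoming flux concentrated at that point, that is, $\theta^nu=\delta_{(y,\eta)}$ on $\Gamma_-$. Its precise definition is in Section \ref{sec:sources}.

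Equation \eqref{FP} describes charged particles or light undergoing many small deflections. When $\eps$ is small, $u$ lives within a distance of order $\eps$ from the ray $y+t\eta$, and in applications it is replaced by the Gaussian beam of Fermi and Eyges \cite{E}. B\"orgers and Larsen derived this model by formal asymptotics and studied its accuracy \cite{BL1,BL2}. Rigorous error estimates are due to Bal and Palacios \cite{BP1}, who later treated fractional angular diffusion in the whole space \cite{BP2}. Related results on degenerate diffusions include the stability of transition densities under H\"older perturbations of the coefficients \cite{Ko}, and small time expansions \cite{PPP,Pe}.

To describe the model, put $d=n-1$, identify $\eta^\perp$ with $\RR^d$, and introduce the \emph{stretched coordinates} $(t,X,V)\in\RR\times\RR^d\times\RR^d$ by
\begin{equation}\label{coord}
x=y+t\eta+\eps X,\qquad \theta=\frac{(1-q)\eta+\eps V}{1+q},\qquad q:=\frac{\eps^2|V|^2}{4}.
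\end{equation}
We write $\sigma^\eps(t,X)=\sigma(y+t\eta+\eps X)$, and similarly $\lambda^\eps$. Except in Theorem \ref{thm:rough}, we set $\ts(t)=\sigma(y+t\eta)$ and $\tl(t)=\lambda(y+t\eta)$. Let $U$ be the Gaussian solution of the \emph{Fermi pencil-beam equation}
\begin{equation}\label{Fermi}
\cP U:=\partial_tU+V\cdot\nabla_XU-\ts\Delta_VU+\tl U=0,\qquad U|_{t=0}=\delta(X)\delta(V).
\end{equation}
For a function $F$ on $\{t>0\}$, let $[F]$ be the function on $Q$ equal to $\eps^{-2d}F(t,X,V)$ for $t>0$ and to zero for $t\le0$. The \emph{pencil-beam approximation} is
\[
\fu=\fu_{y,\eta}:=[U].
\]
For $\eta=N:=(0,\dots,0,1)$ this is exactly the function used in \cite{BP1}. For other directions, \cite{BP1} keeps the coordinates attached to $N$, whereas we rotate them with the ray.

As in \cite{BP1}, errors are measured in the 1-Wasserstein distance with resolution $\kappa$,
\[
\cW_\kappa(u_1,u_2):=\sup\Big\{\int_Q\psi\,(u_1-u_2):\ \|\psi\|_\infty\le1,\ \operatorname{Lip}(\psi)\le\kappa\Big\},\qquad 1\le\kappa\le\infty .
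\]
It increases with $\kappa$, and $\cW_\infty$ is the total variation distance, which for functions is the $L^1(Q)$ distance. The main estimate of \cite{BP1} is
\begin{equation}\label{BP}
\cW_\kappa(u,\fu)\le C\eps^2\kappa\qquad\text{if }\ \sigma\in C^3,\quad\lambda\in C^2,\quad|\eta-N|=O(\eps^2).
\end{equation}
We are not aware of a later improvement for \eqref{FP}. We ask what the true size of the error is, which media and directions are admissible, and whether the model can be corrected to higher order.

For $s=k+r$, with $k\ge0$ an integer and $0<r\le1$, let $\cC^s$ be the space $C^{k,r}(\overline{\RR^n_+})$ of functions with finite global norm. Thus $\cC^1$ consists of Lipschitz functions and $\cC^2=C^{1,1}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\sigma\in\cC^\alpha$ and $\lambda\in\cC^\beta$, with $0<\alpha\le1$ and $0<\beta\le2$. There are $C,c>0$, depending only on $n,K,\alpha,\beta$ and the norms of $\sigma,\lambda$, such that for all $(y,\eta)\in\Gamma_-$, $0<\eps\le1$ and $1\le\kappa\le\infty$,
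\begin{equation}\label{main}
\cW_\kappa(u,\fu)\le C\Big(\eps^\alpha\min\{1,\eps\kappa\}+\eps^\beta+e^{-c\eta^n/\eps}\Big).
\end{equation}
\end{theorem}

All three terms are sharp, in the sense of Proposition \ref{prop:sharp}. For $\alpha=1$ and $\beta=2$ the bound is $C\eps\min\{1,\eps\kappa\}$ as soon as $\eta^n\ge C\eps|\log\eps|$. So the rate in \eqref{BP} holds up to nearly grazing incidence, and it stops deteriorating at $\kappa=\eps^{-1}$. It requires only a Lipschitz $\sigma$ and a $C^{1,1}$ coefficient $\lambda$, and neither exponent can be lowered.

Without any regularity, we can say exactly when the approximation is valid.

\begin{theorem}\label{thm:rough}
Fix $(y,\eta)\in\Gamma_-$, and build $\fu$ from arbitrary measurable functions $\ts,\tl:(0,\infty)\to[K^{-1},K]$. Let $\sigma,\lambda$ satisfy \eqref{bounds}; they may depend on $\eps$. Then $\|u-\fu\|_{L^1(Q)}\to0$ as $\eps\to0$ if and only if
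\begin{equation}\label{weak}
\sigma^\eps\to\ts\quad\text{and}\quad\lambda^\eps\to\tl\qquad\text{in }\ \mathcal D'\big((0,\infty)\times\RR^d\big).
\end{equation}
If $\sigma,\lambda$ are fixed and $\ts,\tl$ are their restrictions to the ray, then \eqref{weak} holds for every $\eta$ and almost every $y$. It holds for every ray if $\sigma,\lambda$ are continuous.
\end{theorem}

For instance, in a periodic medium whose period is much smaller than $\eps$, the correct pencil-beam is the one built from the arithmetic means of $\sigma$ and $\lambda$.

For smooth coefficients, any power of $\eps$ can be reached by multiplying $U$ by a polynomial.

\begin{theorem}\label{thm:smooth}
Let $k\ge0$ be an integer and $\sigma,\lambda\in\cC^{k+1}$. For each $(y,\eta)\in\Gamma_-$ there are functions $U_0=U,U_1,\dots,U_k$, independent of $\eps$, such that $U_j/U$ is a polynomial in $(X,V)$ and
\begin{equation}\label{expansion}
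\Big\|u-\sum_{j=0}^k\eps^j[U_j]\Big\|_{L^1(Q)}\le C\big(\eps^{k+1}+e^{-c\eta^n/\eps}\big),
\end{equation}
with $C,c>0$ independent of $(y,\eta)$ and $\eps$. If $k\ge2$, then for each fixed ray and small $\eps$, uniformly in $1\le\kappa\le\infty$,
\begin{equation}\label{exact}
\cW_\kappa(u,\fu)\asymp
\begin{cases}
\eps^2&\text{if $\nabla\sigma$ and $\nabla\lambda$ are parallel to $\eta$ along the whole ray,}\\
\eps\min\{1,\eps\kappa\}&\text{otherwise.}
\end{cases}
\end{equation}
\end{theorem}

Here $\asymp$ means that the ratio of the two sides lies between positive constants. In general, $C$ and $c$ denote positive constants independent of $\eps$ and $\kappa$. We keep the half-space geometry and the positive absorption of \cite{BP1}; other domains and fractional diffusion are not considered.

From \cite{BP1} we borrow the duality argument, the stretched coordinates, and the idea of gaining a second small factor by pairing a cancellation with the regularity of an approximate backward solution. An $O(\eps)$ bound in $L^1$ for smooth coefficients at normal incidence, although not stated there, can also be extracted from the computations of that paper. We add three ingredients. A conical cutoff handles oblique incidence. A cancellation in $V$, combined with the H\"older estimate of \cite{GIMV} at the scale of the beam, handles rough $\sigma$. Finally, applying the error estimate to rays that start inside the beam makes it self-improving. Building correctors from derivatives of a Gaussian kernel is a standard device, see \cite{PPP}. Turning compactness into a statement about weak limits of coefficients is familiar from the homogenization of transport equations \cite{DG}.

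Section \ref{sec:back} treats the backward equation, and Section \ref{sec:sources} defines $u$ by duality. Section \ref{sec:Fermi} develops a calculus for the Fermi equation. Section \ref{sec:comp} proves the three theorems and the lower bounds, and ends with general sources and ballistic transport.

\section{Wellposedness and regularity of the backward equation}\label{sec:back}

In this section and the next we assume only \eqref{bounds}. Let $P^t=-\eps^2\sigma\Delta_\theta-\theta\cdot\nabla_x+\lambda$.

\subsection{$L^2$ theory and comparison principle}
Given $\psi\in L^2(Q)$, a \emph{weak solution} of $P^t\varphi=\psi$, $\varphi|_{\Gamma_+}=0$, is a function with $\varphi,\nabla_\theta\varphi\in L^2(Q)$ such that
\begin{equation}\label{weakform}
\int_Q\big(\eps^2\sigma\nabla_\theta\varphi\cdot\nabla_\theta\phi+\varphi\,\theta\cdot\nabla_x\phi+\lambda\varphi\phi\big)=\int_Q\psi\phi
\end{equation}
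for all $\phi\in C_c^\infty(\bar Q)$ vanishing on $\Gamma_-$. The next lemma is stated in \cite[\S2]{BP1}. Since traces in kinetic energy spaces are delicate \cite{NV,Va}, we give a proof by the usual renormalization method, which does not use them.

\begin{lemma}\label{lem:wp}
There is a unique weak solution $\varphi=S\psi$. The operator $S$ preserves nonnegativity, and $\|S\psi\|_{L^p}\le K\|\psi\|_{L^p}$ for $p=2,\infty$.
\end{lemma}

\begin{proof}
For $\varphi=\phi$, the left side of \eqref{weakform} is at least $K^{-1}(\|\phi\|_{L^2}^2+\eps^2\|\nabla_\theta\phi\|_{L^2}^2)$. Lions' representation theorem (\cite{L}; see \cite[Theorem 2.4]{BP1}) therefore gives a solution satisfying the $L^2$ bound. The other assertions follow once we show that, for any weak solution and any constant $k\ge0$, the inequality $\psi\le k\lambda$ implies $\varphi\le k$.

Extended by zero, $\varphi$ solves the equation in $O=(\RR^n\times\SS^{n-1})\setminus\{x^n=0,\ \theta^n\ge0\}$. Let $H$ be smooth and convex, zero on $(-\infty,k]$ and positive on $(k,\infty)$, with $H'$ and $H''$ bounded. Put $f=H(\varphi)$, so that $H'(\varphi)(\lambda\varphi-\psi)\ge K^{-1}f$. For $0\le\phi\in C_c^\infty(O)$, mollify the equation in $x$, test it with $\phi$ times $H'$ of the mollified solution, and pass to the limit. Discarding the nonnegative term that contains $H''$, we obtain
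\begin{equation}\label{sub}
\int_Q\big(f\,\theta\cdot\nabla_x\phi+\eps^2\sigma\nabla_\theta f\cdot\nabla_\theta\phi+K^{-1}f\phi\big)\le0 .
\end{equation}
Let $h$ be smooth and nonincreasing, with $h=1$ on $(-\infty,1]$ and $h=0$ on $[2,\infty)$. After truncation at infinity we may take $\phi=\zeta\phi_r$, where
\[
\zeta=\exp\big(-\sqrt{1+|x|^2}/(2K)\big),\qquad\phi_r=1-h(x^n/r^3)\,h(-\theta^n/r).
\]
Let $A_r=\{0<x^n<2r^3,\ |\theta^n|<2r\}$. In $Q$ we have
\[
\theta\cdot\nabla_x\phi_r\ge-Cr^{-2}\mathbf 1_{A_r},\qquad|\nabla_\theta\phi_r|\le Cr^{-1}\mathbf 1_{A_r},\qquad\|\zeta\|_{L^2(A_r)}\le Cr^2 .
\]
Hence the terms of \eqref{sub} in which $\phi_r$ is differentiated are bounded below by $-C\|f\|_{L^2(A_r)}-Cr\|\nabla_\theta f\|_{L^2}$, which tends to zero with $r$. In the limit,
$K^{-1}\int f\zeta\le\int f|\nabla\zeta|\le(2K)^{-1}\int f\zeta$. Thus $f=0$.
\end{proof}

\subsection{H\"older regularity at the scale of the beam}
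We use the following result \cite[Theorem 3 of the arXiv version]{GIMV}. Let $Q_r=(-r^2,0]\times B_{r^3}\times B_r$. Suppose that $f\in L^\infty_\tau L^2_{\xi,w}\cap L^2_{\tau,\xi}H^1_w$ is a distributional solution in $Q_1$ of
\begin{equation}\label{normal}
\partial_\tau f+w\cdot\nabla_\xi f=\nabla_w\cdot(A\nabla_wf)+B\cdot\nabla_wf+f_0,
\end{equation}
where $A,B,f_0$ are bounded and measurable and $A$ is uniformly elliptic. Then
\[
\|f\|_{C^\gamma(Q_{1/2})}\le C\big(\|f\|_{L^2(Q_1)}+\|f_0\|_{L^\infty(Q_1)}\big),
\]
where $\gamma\in(0,1)$ and $C$ depend only on the dimension and the bounds on $A$ and $B$.

\begin{lemma}\label{lem:holder}
Let $0<\mu\le1$, and let $\varphi=S\psi$ with $\psi\in L^2\cap L^\infty$. There are $\gamma\in(0,1)$ and $C$, depending only on $n,K,\mu$, such that
\[
|\varphi(x,\theta)-\varphi(\bar x,\bar\theta)|\le C\|\psi\|_\infty\Big(|s|+\frac{|\bar x-x-s\theta|+|\bar\theta-\theta|}{\eps}\Big)^\gamma
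\]
for all $s\in\RR$, $x,\bar x\in\RR^n_+$ and $\theta^n,\bar\theta^n\ge\mu/2$. In particular, $\varphi$ extends continuously to $\bar Q\cap\{\theta^n>0\}$.
\end{lemma}

\begin{proof}
Call $\rho$ the quantity in parentheses. Since $\varphi$ is bounded, we may assume that $\rho$ is small. Exchanging the two points and replacing $s$ by $-s$ at most doubles $\rho$, so we may also assume $\bar x^n\ge x^n$.

In the chart $p=\theta'/\theta^n$ of the upper hemisphere, $(\theta^n)^{-1}\Delta_\theta=\nabla_p\cdot(a(p)\nabla_p)+b(p)\cdot\nabla_p$, with $a,b$ smooth and $a$ positive definite. Let $p_0$ correspond to the given direction $\theta$. Define $f(\tau,\xi,w)$ on $Q_1$ as the value of $\varphi$ at the position $x-\tau(p_0,1)-\eps(\xi,0)\in\RR^n_+$ and the direction $p=p_0+\eps w$. Because $\sigma$ does not depend on the direction, $f$ solves \eqref{normal} with $A=\sigma a$, $B=\eps\sigma b$ and $|f_0|\le C\|\psi\|_\infty$. All bounds are uniform in $\eps$.

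Put $z=\bar x-x-s\theta$. The point $(\bar x,\bar\theta)$ has coordinates $\tau=-(s\theta^n+z^n)\le0$, $\xi=(z^np_0-z')/\eps$ and $w=O(|\bar\theta-\theta|/\eps)$. All of these are $O(\rho)$, and the estimate in $Q_{1/2}$ applies.
\end{proof}

\section{Singular sources}\label{sec:sources}

We define $u$ by duality, as in \cite[\S3]{BP1}. It will be useful to allow rays that start inside the half-space.

\begin{lemma}\label{lem:u}
Let $y\in\overline{\RR^n_+}$ and $\eta^n>0$. There is a unique $u=u_{y,\eta}\in L^1(Q)$ such that
\begin{equation}\label{dual}
\int_Qu\psi=(S\psi)(y,\eta)
\end{equation}
for all bounded measurable $\psi$ with compact support in $\bar Q$. Moreover $u\ge0$, $\|u\|_{L^1}\le K$, and
\begin{equation}\label{forward}
\int_Qu\,P^t\phi=\phi(y,\eta)\qquad\text{for all $\phi\in C_c^\infty(\bar Q)$ vanishing on $\Gamma_+$.}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:wp}, the right side of \eqref{dual} is a positive functional bounded by $K\|\psi\|_\infty$. Suppose that $\psi_j\to0$ boundedly and almost everywhere, with supports in a fixed compact set. Then $S\psi_j\to0$ in $L^2$, hence at $(y,\eta)$ by the equicontinuity in Lemma \ref{lem:holder}. So the functional is given by an absolutely continuous measure of mass at most $K$. Finally, uniqueness gives $S(P^t\phi)=\phi$, which is \eqref{forward}.
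\end{proof}

In the definition of $\cW_\kappa$ it suffices to use compactly supported $\psi$. Indeed, truncating $\psi$ between $\pm\min\{1,(R-|x|)_+\}$ preserves both constraints, and we may let $R\to\infty$.

\section{The Fermi pencil-beam equation}\label{sec:Fermi}

The constants in this section are uniform in the ray and in $\eps$. Integrals without a domain or measure are taken in $dt\,dX\,dV$ over $\{t>0\}$.

\subsection{Gaussian calculus}
Let $Z=(t^{-3/2}X,t^{-1/2}V)$, so that $dX\,dV=t^{2d}dZ$. The solution of \eqref{Fermi} is
\[
U=e^{-\int_0^t\tl}\;t^{-2d}\,\mathcal N_t(Z),
\]
where $\mathcal N_t$ is the centered Gaussian density on $\RR^{2d}$ with covariance
\[
\Sigma(t)=2\int_0^1\ts(ts)\begin{pmatrix}(1-s)^2&1-s\\1-s&1\end{pmatrix}ds\otimes I_d .
\]
The eigenvalues of $\Sigma(t)$ lie between two positive constants depending only on $K$. Note that $U$ is locally Lipschitz in $t>0$ and even in $(X,V)$. Note also that
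\begin{equation}\label{quadratic}
\text{for each $(t,X)$, the function $V\mapsto\Delta_VU/U$ is a polynomial of degree exactly $2$.}
\end{equation}

For $m\in\RR$, let $\cG_m$ be the space of functions $t^mp(t,Z)U$, where $p$ is a polynomial in $Z$ whose coefficients are measurable in $t$ and bounded by a constant times a power of $1+t$. These spaces decrease as $m$ increases. Multiplication by $X_i$ or $V_i$ raises the index by $3/2$ or $1/2$, respectively, and differentiation in $X_i$ or $V_i$ lowers it by the same amount. For a small $c_0=c_0(K)>0$, every $F\in\cG_m$ satisfies, for all $r\ge0$,
\begin{equation}\label{major}
(1+t+|Z|)^r|F|\le C_{F,r}\,t^mG,\qquad G:=t^{-2d}e^{-c_0(t+|Z|^2)}.
\end{equation}
The function $t^m(1+t+|Z|)^rG$ is integrable whenever $m>-1$.

\begin{lemma}\label{lem:solve}
If $F\in\cG_m$ with $m>-1$, there is a locally Lipschitz $W\in\cG_{m+1}$ such that $\cP W=F$. We denote it by $\cP^{-1}F$.
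\end{lemma}

\begin{proof}
We have $ZU=-\Sigma(t)\nabla_ZU$. By induction on the degree, $F$ is a finite sum of terms $t^mf(t)\partial_Z^{\mathbf a}U$ with $|f|\le C(1+t)^r$. The operators $\nabla_X$ and $D:=\nabla_V+t\nabla_X$ commute with $\cP$, and $\nabla_Z=(t^{3/2}\nabla_X,\ t^{1/2}D-t^{3/2}\nabla_X)$. Hence $F$ is a finite sum of terms
\[
t^{m+\ell}f(t)\,\partial_X^{\mathbf a}D^{\mathbf b}U,\qquad\ell=(3|\mathbf a|+|\mathbf b|)/2,
\]
in which $\partial_X^{\mathbf a}D^{\mathbf b}U\in\cG_{-\ell}$ is annihilated by $\cP$. To obtain $W$, replace each factor $t^{m+\ell}f(t)$ by $\int_0^ts^{m+\ell}f(s)\,ds$.
\end{proof}

\subsection{Localization to a cone}
The coordinates \eqref{coord} are conformal on the sphere, with factor $\eps/(1+q)$. Therefore $|\theta-\eta|\le\eps|V|$ and
\[
dx\,d\theta=\eps^{2d}J\,dt\,dX\,dV,\qquad J:=(1+q)^{-d}.
\]
In particular $\|[F]\|_{L^1(Q)}\le\int|F|$. Moreover,
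\[
\theta\cdot\nabla_x=\frac{(1-q)\partial_t+V\cdot\nabla_X}{1+q},\qquad
\eps^2\Delta_\theta=(1+q)^2\Delta_V-\frac{d-2}{2}\eps^2(1+q)V\cdot\nabla_V .
\]
For $q<1$ we thus have $P=\frac{1-q}{1+q}L$, where
\begin{equation}\label{L}
L=\partial_t+\frac{V\cdot\nabla_X}{1-q}-\frac{(1+q)^3}{1-q}\sigma^\eps\Delta_V+\frac{d-2}{2}\eps^2\frac{(1+q)^2}{1-q}\sigma^\eps V\cdot\nabla_V+\frac{1+q}{1-q}\lambda^\eps .
\end{equation}
We put $J_1=\frac{1-q}{1+q}J$.

Assume that $M:=\eta^n/\eps\ge1$. Noting that $t|Z|^2=|X|^2/t^2+|V|^2$, define the cone and the tail region
\[
\cK=\{t>0,\ t|Z|^2\le M^2/4\},\qquad\cT=\{t>0,\ t|Z|^2\ge M^2/16\}.
\]
On $\cK$ we have
\begin{equation}\label{cone}
x^n\ge t\eta^n/2>0,\qquad\theta^n\ge\eta^n/2,\qquad q\le1/16 .
\end{equation}
If $(t,X,V)\in\cK$, then $(t,X,0)$ and $(t,0,0)$ are also in $\cK$. On $\cT$ we have $t+|Z|^2\ge M/2$ and $t^{-1}\le16|Z|^2$. Hence
\begin{equation}\label{tail}
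\int_{\cT}(1+t^{-1})G\le Ce^{-cM}.
\end{equation}

Let $\chi=\chi_0(t|Z|^2/M^2)$, where $0\le\chi_0\le1$ is smooth, equals $1$ on $[0,1/16]$ and is supported in $[0,1/4)$. The function $\chi$ is even in $(X,V)$, is supported in $\cK$, and equals $1$ outside $\cT$. Direct differentiation gives $|\partial_t\chi|+|V\cdot\nabla_X\chi|\le C/t$ and $|\nabla_V\chi|+|\Delta_V\chi|\le C$. Consequently, for $F\in\cG_0$,
\begin{equation}\label{comm}
|L(\chi F)-\chi LF|\le C(1+t^{-1})G\,\mathbf 1_{\cT}.
\end{equation}

\section{Comparison analysis}\label{sec:comp}

\subsection{The error formula}
Let $y\in\overline{\RR^n_+}$ and $M=\eta^n/\eps\ge1$. Let $\psi$ have compact support, with $\|\psi\|_\infty\le1$, and let $\varphi=S\psi$. We denote by $\Psi$ and $\Phi$ these two functions in stretched coordinates, so that $|\Phi|\le K$. We apply Lemma \ref{lem:holder} with $s=\bar t-t$. By \eqref{cone}, any two points of $\cK$ satisfy
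\begin{equation}\label{equi}
|\Phi(t,X,V)-\Phi(\bar t,\bar X,\bar V)|\le C\big((1+|V|)|t-\bar t|+|X-\bar X|+|V-\bar V|\big)^\gamma .
\end{equation}
The constants in \eqref{equi} depend on $\eta^n$, but not on $\eps$. Those in the next two statements depend on neither.

\begin{lemma}\label{lem:dual}
Let $F=U+W$ with $W\in\cG_{1/2}$ locally Lipschitz. Suppose that $I(t):=\int\chi J_1\Phi\,LF\,dX\,dV$ is integrable on $(0,\infty)$. Then
\[
\int_Q(u-[F])\psi=-\int_0^\infty I(t)\,dt+O(e^{-cM}).
\]
\end{lemma}

\begin{proof}
For $\zeta\in C_c^\infty(0,\infty)$, the function $\phi=[\zeta(t)\chi F]$ is Lipschitz, smooth in $\theta$, and compactly supported in $Q$ by \eqref{cone}. So \eqref{weakform} gives $\int_Q\varphi P\phi=\int_Q\psi\phi$. This says that $j(t)=\int\chi J_1\Phi F\,dX\,dV$ satisfies
\[
j'(t)=\int\big(J_1\Phi\,L(\chi F)-\chi JF\Psi\big)\,dX\,dV .
\]
By \eqref{major}, $j(t)\to0$ as $t\to\infty$. As $t\to0$, $U$ is an approximate identity and $\int|W|\,dX\,dV\to0$. Since $\varphi$ is continuous at $(y,\eta)$, we get $j(0^+)=\varphi(y,\eta)=\int_Qu\psi$. Now integrate $j'$ over $(0,\infty)$. By \eqref{tail} and \eqref{comm}, replacing $L(\chi F)$ by $\chi LF$ costs $O(e^{-cM})$. The same is true of replacing $\int\chi JF\Psi$ by $\int_Q[F]\psi$.
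\end{proof}

\begin{prop}\label{prop:formula}
For any measurable $\ts,\tl$ with values in $[K^{-1},K]$,
\begin{equation}\label{formula}
\begin{aligned}
\int_Q(u-\fu)\psi={}&\int\chi\,(\sigma^\eps-\ts)\,\Delta_VU\,\big(\Phi(t,X,V)-\Phi(t,X,0)\big)\\
&-\int\chi\,(\lambda^\eps-\tl)\,U\Phi+O\big(\eps^2+e^{-cM}\big),
\end{aligned}
\end{equation}
where the implied constant depends only on $n$ and $K$.
\end{prop}

\begin{proof}
The functions $|V|^2V\cdot\nabla_XU$, $|V|^2\Delta_VU$, $V\cdot\nabla_VU$ and $|V|^2U$ belong to $\cG_0$. Since $\cP U=0$, formula \eqref{L} gives on $\cK$
\[
J_1LU=-(\sigma^\eps-\ts)\Delta_VU+(\lambda^\eps-\tl)U+O(\eps^2G).
\]
The factor $(\sigma^\eps-\ts)\Phi(t,X,0)$ does not depend on $V$, and
\[
\int\chi\Delta_VU\,dV=\int(\chi-1)\Delta_VU\,dV .
\]
Subtracting $\Phi(t,X,0)$ from $\Phi$ in the first term therefore changes $I$ by a function whose $L^1(0,\infty)$ norm is $O(e^{-cM})$, by \eqref{tail}. After this subtraction, \eqref{equi} bounds the first integrand by a multiple of $t^{\gamma/2-1}G$. Thus $I$ is integrable and Lemma \ref{lem:dual} applies.
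\end{proof}

\subsection{H\"older coefficients}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a compactly supported $\psi$ with $\|\psi\|_\infty\le1$ and $\operatorname{Lip}(\psi)\le\kappa$. Put $a=\min\{\alpha,\beta\}$, $b=\min\{1,\beta\}$, and
\[
E(\mu)=\sup\Big\{\Big|\int_Q(u_{y,\eta}-\fu_{y,\eta})\psi\Big|:\ y\in\overline{\RR^n_+},\ \eta^n\ge\mu\Big\}\le2K .
\]
Any bound containing the term $Ce^{-c\eta^n/\eps}$ is trivial when $\eta^n<\eps$, so we consider only rays with $M\ge1$. On $\cK$,
\begin{equation}\label{osc}
|\sigma^\eps-\ts|\le C(\eps|X|)^\alpha,\qquad|\lambda^\eps-\tl|\le C(\eps|X|)^b .
\end{equation}

\smallskip
\noindent\emph{1) The case $\eps\kappa\ge1$.} The function $|X|^\alpha|\Delta_VU|\le Ct^{3\alpha/2-1}G$ is integrable. Using \eqref{osc} and $|\Phi|\le K$ in \eqref{formula}, we get $E(\mu)\le C(\eps^\alpha+\eps^b+e^{-c\mu/\eps})$. Since $\eps^b\le\eps^\alpha+\eps^\beta$, this proves \eqref{main}. From now on, $\eps\kappa<1$.

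\smallskip
\noindent\emph{2) Oscillation of $\Phi$ across the beam.} For $\theta^n>0$, define the backward ballistic solution
\[
\varphi_0(x,\theta)=\int_0^\infty e^{-\int_0^s\lambda(x+r\theta)\,dr}\,\psi(x+s\theta,\theta)\,ds .
\]
Since $\lambda\ge K^{-1}$, its values at two points at distance $\rho$ differ by at most $C(\kappa\rho+\rho^b)$. On $\cK$ we have $|J\Psi-\Psi(t,0,0)|\le C\eps\kappa(|X|+|V|)+Cq$. Also $\int U\Psi(t,0,0)=\varphi_0(y,\eta)$. With \eqref{tail}, it follows that for every ray
\begin{equation}\label{ball}
\Big|\int_Q\fu_{y,\eta}\psi-\varphi_0(y,\eta)\Big|\le C\big(\eps\kappa+e^{-c\eta^n/\eps}\big).
\end{equation}

Now fix a ray with $\eta^n\ge\mu$. Each point $(x,\theta)$ of its cone $\cK$ lies in $Q$ and has $\theta^n\ge\mu/2$. We regard it as the starting point of a new ray. By \eqref{dual} and \eqref{ball},
\[
|\varphi(x,\theta)-\varphi_0(x,\theta)|\le E(\mu/2)+C\big(\eps\kappa+e^{-c\mu/\eps}\big).
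\]
Together with the modulus of continuity of $\varphi_0$, this gives on $\cK$
\begin{equation}\label{across}
|\Phi(t,X,V)-\Phi(t,0,0)|\le C(1+|X|+|V|)\,\delta,\qquad\delta:=\eps\kappa+\eps^b+e^{-c\mu/\eps}+E(\mu/2).
\end{equation}

\smallskip
\noindent\emph{3) Iteration.} By \eqref{osc} and \eqref{across}, the first integral in \eqref{formula} is $O(\eps^\alpha\delta)$. The second one equals
\[
\int\chi\,(\lambda^\eps-\tl)\,U\,\Phi(t,0,0)+O(\eps^b\delta).
\]
This last integral is $O(\eps^\beta)$. For $\beta\le1$ this follows from \eqref{osc}. For $\beta>1$, write $\lambda^\eps-\tl=\eps X\cdot\nabla\lambda(y+t\eta)+O(|\eps X|^\beta)$; the linear term integrates to zero because $\chi U$ is even.

Next, we have
\[
(\eps^\alpha+\eps^b)(\eps\kappa+\eps^b)\le4(\eps^{1+\alpha}\kappa+\eps^\beta).
\]
Indeed, $b=\beta$ if $\beta\le1$, while $\eps^b=\eps\le\min\{\eps^\alpha,\eps\kappa\}$ if $\beta>1$. Since $\eps^2\le\eps^\beta$, we conclude that for all $0<\mu\le1$
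\[
E(\mu)\le C\big(\eps^{1+\alpha}\kappa+\eps^\beta+e^{-c\mu/\eps}\big)+C\eps^aE(\mu/2).
\]
Iterate this inequality $\lceil2/a\rceil$ times and use $E\le2K$. The final remainder is $O(\eps^2)$, and \eqref{main} follows with a smaller value of $c$.
\end{proof}

\subsection{Measurable coefficients}
In this subsection the ray is fixed, and constants may depend on it. Lower bounds will come from the following identity. Let $\Theta\in C_c^\infty(\{t>0\})$. For small $\eps$ we may view $\Theta$, through \eqref{coord}, as an element of $C_c^\infty(Q)$. Then $P^t\Theta=\cP^t\Theta-R_\eps\Theta+O(\eps^2)$, where
\[
\cP^t=-\partial_t-V\cdot\nabla_X-\ts\Delta_V+\tl,\qquad R_\eps=(\sigma^\eps-\ts)\Delta_V-(\lambda^\eps-\tl).
\]
We have $\int_QuP^t\Theta=0$ by \eqref{forward}, and $\int U\cP^t\Theta=0$ by \eqref{Fermi}. Hence
\begin{equation}\label{test}
\int_Q(u-\fu)\,\cP^t\Theta=\int_Qu\,R_\eps\Theta+O(\eps^2).
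\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Extend $\sigma^\eps-\ts$ and $\lambda^\eps-\tl$ by zero where they are undefined. They are bounded, so \eqref{weak} means that they tend to zero weak-$*$ in $L^\infty$.

\smallskip
\noindent\emph{1) Sufficiency.} Take any sequence $\eps\to0$ and any compactly supported $\psi_\eps$ with $\|\psi_\eps\|_\infty\le1$. The cones $\cK$ exhaust $\{t>0\}$. By \eqref{equi}, a subsequence of the corresponding functions $\Phi_\eps$ converges locally uniformly in $\{t>0\}$. The functions
\[
\chi\,\Delta_VU\,\big(\Phi_\eps(t,X,V)-\Phi_\eps(t,X,0)\big)\qquad\text{and}\qquad\chi\,U\Phi_\eps
\]
are dominated by $C(1+t^{\gamma/2-1})G$, so they converge strongly in $L^1$ along this subsequence. In \eqref{formula} they are paired with functions that tend to zero weak-$*$. Thus $\int_Q(u-\fu)\psi_\eps\to0$ along the subsequence. As the sequence and the $\psi_\eps$ were arbitrary, $\|u-\fu\|_{L^1}\to0$.

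\smallskip
\noindent\emph{2) Necessity.} Suppose that $\|u-\fu\|_{L^1}\to0$. Then \eqref{test} gives $\int UR_\eps\Theta\to0$ for every $\Theta$. Let $(f_1,f_2)$ be a weak-$*$ limit point of $(\sigma^\eps-\ts,\lambda^\eps-\tl)$. Both components depend only on $(t,X)$, and $\int U(f_1\Delta_V\Theta-f_2\Theta)=0$ for every $\Theta$. So $f_1\Delta_VU=f_2U$ almost everywhere. By \eqref{quadratic}, $f_1=f_2=0$.

\smallskip
\noindent\emph{3) Fixed coefficients.} The continuous case is immediate. In general, fix $\eta$ and apply the Lebesgue differentiation theorem to the restriction of $\sigma$ to each hyperplane orthogonal to $\eta$. By Fubini's theorem, for almost every $y$ the point $y+t\eta$ is a Lebesgue point of this restriction for almost every $t>0$. Dominated convergence in $t$ then gives $\sigma^\eps\to\ts$ in $L^1_{\rm loc}$. The same argument applies to $\lambda$.
\end{proof}

\begin{remark}
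Formulas \eqref{equi} and \eqref{formula} also give a rate for arbitrary coefficients:
\[
\|u-\fu\|_{L^1}\le C\eps^2+C\int_{\cK}\big(t^{\gamma/2-1}|\sigma^\eps-\ts|+|\lambda^\eps-\tl|\big)G .
\]
If $\sigma$ and $\lambda$ have a concave modulus of continuity $\omega$, the error is therefore $O(\eps^2+\omega(\eps))$, with no Dini condition.
\end{remark}

\subsection{Smooth coefficients}
We first record how to bound $\cW_\kappa$ from below. A fixed $\Psi\in C_c^\infty(\{t>0\})$, viewed as a function of $(x,\theta)$, has Lipschitz constant $O(\eps^{-1})$. Therefore
\begin{equation}\label{lower}
\cW_\kappa(u,\fu)\ge c_\Psi\min\{1,\eps\kappa\}\,\Big|\int_Q(u-\fu)\Psi\Big| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
\emph{1) The expansion.} Let $\sigma_i(t,X)=\frac1{i!}(X\cdot\nabla)^i\sigma(y+t\eta)$, and define $\lambda_i$ in the same way. Expanding the coefficients of \eqref{L} in powers of $\eps$, we write, for $0\le j\le k$,
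\[
L=\cP+\sum_{i=1}^j\eps^iL_i+\mathcal R_j .
\]
The operators $L_i$ do not depend on $\eps$. The first two are
\begin{align*}
L_1&=-\sigma_1\Delta_V+\lambda_1,\\
L_2&=\tfrac14|V|^2\big(V\cdot\nabla_X-4\ts\Delta_V+2\tl\big)+\tfrac{d-2}{2}\ts\,V\cdot\nabla_V-\sigma_2\Delta_V+\lambda_2 .
\end{align*}
The operators $V\cdot\nabla_X$, $\Delta_V$ and the identity map $\cG_m$ into $\cG_{m-1}$. In their coefficients, each power of $\eps$ comes with a factor $X$ or $V$, which raises the index by at least $1/2$. The operator $V\cdot\nabla_V$ preserves $\cG_m$ and carries an extra $\eps^2$, so it obeys the same count. Taylor's theorem on $\cK$ and \eqref{major} thus give, for $F\in\cG_m$,
\begin{equation}\label{count}
L_iF\in\cG_{m+i/2-1},\qquad|\mathcal R_jF|\le C\eps^{j+1}t^{m+(j-1)/2}G\quad\text{on }\cK .
\end{equation}
By Lemma \ref{lem:solve} we may define inductively
\[
U_j=-\cP^{-1}\sum_{i=1}^jL_iU_{j-i}\in\cG_{j/2},\qquad1\le j\le k,
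\]
with bounds that are uniform in the ray. For $F=\sum_{j=0}^k\eps^jU_j$, all terms of order at most $k$ in $LF$ cancel. Hence, on $\cK$,
\[
|LF|=\Big|\sum_{j=0}^k\eps^j\mathcal R_{k-j}U_j\Big|\le C\eps^{k+1}t^{(k-1)/2}G .
\]
The right side is integrable, so Lemma \ref{lem:dual} gives \eqref{expansion} when $M\ge1$. When $M<1$, \eqref{expansion} is trivial.

\smallskip
\noindent\emph{2) Nonzero transverse gradients.} Let $k\ge2$ and fix the ray. Suppose that $\sigma_1$ and $\lambda_1$ do not both vanish identically. The upper bound in \eqref{exact} is Theorem \ref{thm:main} with $\alpha=1$ and $\beta=2$. By \eqref{quadratic}, $L_1U\ne0$, and so $U_1\ne0$. Choose $\Psi\in C_c^\infty(\{t>0\})$ with $\int U_1\Psi=1$. Then \eqref{expansion} gives $\int_Q(u-\fu)\Psi=\eps+O(\eps^2)$, and \eqref{lower} gives the lower bound.

\smallskip
\noindent\emph{3) Vanishing transverse gradients.} Suppose now that $\sigma_1=\lambda_1=0$. Then $U_1=0$, and $u-\fu=\eps^2[U_2]+O(\eps^3)$ in $L^1$. This gives the upper bound. Let $m_2(t)=\int U_2\,dX\,dV$, so that $m_2(0^+)=0$. Integration by parts yields, as $t\to0$,
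\[
m_2'+\tl m_2=-\int L_2U\,dX\,dV=\Big(2d+\frac{d(d-2)}2\Big)\ts(t)+O(t)=\frac{d(d+2)}2\sigma(y)+O(t).
\]
Hence $m_2>0$ on some interval $(0,t_0)$. Let $\zeta\in C_c^\infty(0,t_0)$ be nonzero, with $0\le\zeta\le1$ and $|\zeta'|\le1$. The function $\psi=\zeta((x-y)\cdot\eta)$ is admissible for $\kappa=1$, and
\[
\int_Q(u-\fu)\psi=\eps^2\int_0^{t_0}\zeta m_2\,dt+O(\eps^3)\ge c\eps^2 .\qedhere
\]
\end{proof}

\subsection{Optimality of the three terms}
Let $p_s(x)=|x'|^s(1+|x'|^2)^{-s/2}$. This function belongs to $\cC^s$ for $0<s\le2$.

\begin{prop}\label{prop:sharp}
Let $y=0$ and let $\eps$ be small.
\begin{itemize}
\item[(i)] Let $0<\alpha\le1$, $\sigma=1+p_\alpha$, $\lambda=1$ and $\eta=N$. Then $\cW_\kappa(u,\fu)\ge c\,\eps^\alpha\min\{1,\eps\kappa\}$ for all $\kappa\in[1,\infty]$.
\item[(ii)] Let $0<\beta\le2$, $\sigma=1$, $\lambda=1+p_\beta$ and $\eta=N$. Then $\cW_\kappa(u,\fu)\ge c\,\eps^\beta$ for all $\kappa\in[1,\infty]$.
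\item[(iii)] Let $\sigma=\lambda=1$ and $\eps\le\eta^n\le1/2$. Then $\|u-\fu\|_{L^1}\ge c\,e^{-C\eta^n/\eps}-C\eps^2$.
\end{itemize}
\end{prop}

\begin{proof}
In (i) and (ii) we have $\ts=\tl=1$, and $\|u-\fu\|_{L^1}\to0$ by Theorem \ref{thm:main}.

(i) Choose $\Theta\in C_c^\infty(\{t>0\})$ with $\int|X|^\alpha U\Delta_V\Theta=1$. On its support, $\sigma^\eps-1=\eps^\alpha(|X|^\alpha+o(1))$. So the right side of \eqref{test} is $\eps^\alpha(1+o(1))$. Now apply \eqref{lower} to $\Psi=\cP^t\Theta$, which is smooth.

(ii) The case $\beta=2$ is contained in \eqref{exact}, so let $\beta<2$. Take $0\le\zeta\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,2]$. The function $\psi=\zeta(x^n)-\theta^n\zeta'(x^n)$ is bounded and Lipschitz, independently of $\eps$. Since $u\in L^1$, we may use $\phi=\zeta(x^n)$ in \eqref{forward} after a cutoff in $x'$. As $u\ge0$, we find
\[
\int_Qu\psi=-\int_Qu\,p_\beta\,\zeta\le-c\eps^\beta\int_{\{1\le t\le2,\ 1\le|X|\le2\}}u\,dx\,d\theta\le-c'\eps^\beta .
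\]
On the other hand, $\int_Q\fu\psi=\int_0^\infty e^{-t}(\zeta-\zeta')\,dt+O(\eps^2)=O(\eps^2)$.

(iii) We detect the mass of $\fu$ that re-enters the half-space. Let $M=\eta^n/\eps$ and $\nu=N-\eta^n\eta\in\eta^\perp$, so that $3/4\le|\nu|^2\le1$. Then
\[
x^n=\eps(Mt+\nu\cdot X),\qquad\theta^n=\eps\,\frac{(1-q)M+\nu\cdot V}{1+q}.
\]
Put $X_0=-M^2\nu/|\nu|^2$ and $\Theta=\Theta_0(t-M,X-X_0,V)$. Here $\Theta_0\ge0$ is a fixed smooth function, supported in the ball of radius $1/2$ and equal to $1$ on the ball of radius $1/4$. On the support of $\Theta$ we have $t\ge1/2$ and $\theta^n>0$. Hence $\int_QuP^t\Theta=0$ by \eqref{forward}.

Uniformly in $M$, the function $P^t\Theta=\cP^t\Theta+O(\eps^2)$ is bounded. Integrating by parts in $\{Mt+\nu\cdot X>0\}$ and using $\cP U=0$, we obtain
\[
\int_Q\fu\,P^t\Theta=\int(U\Theta)\big|_{t=-\nu\cdot X/M}\Big(1+\frac{\nu\cdot V}{M}\Big)\,dX\,dV+O(\eps^2).
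\]
The integrand is nonnegative, and its last factor is at least $1/2$ on the support of $\Theta$. Where $|X-X_0|\le1/8$ and $|V|\le1/8$, we have $\Theta=1$, $|t-M|\le1/8$ and $|Z|^2\le CM$, so $U\ge ce^{-CM}$. This proves (iii).
\end{proof}

\subsection{General sources and ballistic transport}
Let $g$ be a finite signed measure on $\Gamma_-$. By \eqref{dual}, the solution of \eqref{FP} with boundary value $g$, in the sense of \cite[\S3]{BP1}, and its pencil-beam approximation are
\[
u^g=\int u_{y,\eta}\,\eta^n\,dg(y,\eta),\qquad\fu^g=\int\fu_{y,\eta}\,\eta^n\,dg(y,\eta).
\]
Let $v$ be the ballistic solution issued from $(y,\eta)$, namely the measure given by $\int\psi\,dv=\varphi_0(y,\eta)$.

\begin{cor}
Let $\sigma\in\cC^\alpha$ and $\lambda\in\cC^\beta$ be as in Theorem \ref{thm:main}.
\begin{itemize}
\item[(i)] For every $g$, with no condition on its support,
\[
\|u^g-\fu^g\|_{L^1}\le C\eps^{\min\{\alpha,\beta\}}\,|g|(\Gamma_-).
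\]
If $g$ is supported in $\{\eta^n\ge\mu\}$, then $\cW_\kappa(u^g,\fu^g)$ is at most $|g|(\Gamma_-)$ times the right side of \eqref{main} with $\mu$ in place of $\eta^n$.
\item[(ii)] If $\beta\ge1$, then for each fixed ray and small $\eps$ we have $\cW_\kappa(u,v)\asymp\min\{1,\eps\kappa\}$, uniformly in $1\le\kappa\le\infty$.
\end{itemize}
\end{cor}

\begin{proof}
For (i), integrate \eqref{main} against $\eta^n\,d|g|$ and use $\eta^ne^{-c\eta^n/\eps}\le\eps/c$.

The upper bound in (ii) is trivial when $\eps\kappa\ge1$, and otherwise follows from \eqref{main} and \eqref{ball}. For the lower bound we may assume $\kappa\le\eps^{-1}$, by monotonicity. Take $\psi=\min\{1,\kappa|\theta-\eta|\}$, so that $\int\psi\,dv=0$. On the set $\{1\le t\le2,\ |X|\le1,\ 1\le|V|\le2\}$ we have $\psi\ge\eps\kappa/2$. The integral of $u$ over this set is bounded below, because that of $\fu$ is and $\|u-\fu\|_{L^1}\to0$. Since $u\ge0$, we conclude that $\int_Qu\psi\ge c\eps\kappa$.
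\end{proof}

\end{document}
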